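\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MCG}{Map}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hS}{\widehat{\Sigma}}

\title[Periodic curves and conjugacy classes]{Periodic curves and conjugacy classes in big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20; 03E15; 20E45}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Hern\'andez Hern\'andez, Hru\v{s}\'ak, Morales, Randecker, Sedano and Valdez. In the mapping class group of an orientable surface of infinite type:
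\begin{enumerate}
\item every conjugacy class is meager;
\item some class is somewhere dense exactly when every finite-type subsurface is displaceable and there are one or two maximal ends;
\item some class is dense exactly when, in addition, there is only one maximal end.
\end{enumerate}
Meagerness and nowhere density both come from one criterion, which is proved by counting intersections in an annulus.
\end{abstract}

\maketitle

Throughout, $\Sigma$ is a connected orientable surface without boundary whose fundamental group is not finitely generated, and $G=\MCG(\Sigma)$ is the Polish group of its orientation-preserving homeomorphisms up to isotopy. The Baire category and the density of the conjugacy classes of $G$ were determined in~\cite{HHMRSV}. The purpose of this article is to give a simpler proof of the three statements that make up this result.

\begin{mainthm}\label{thm:A}
Every conjugacy class of $\MCG(\Sigma)$ is meager.
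\end{mainthm}

The other two statements use notions from Mann and Rafi~\cite{MR}. A connected subsurface is \emph{displaceable} if some homeomorphism of $\Sigma$ moves it off itself. An end is \emph{maximal} if it is maximal for their preorder, which we recall in Section~\ref{ssec:ends}.

\begin{mainthm}\label{thm:B}
Some conjugacy class of $\MCG(\Sigma)$ is dense if and only if every finite-type subsurface of $\Sigma$ is displaceable and $\Sigma$ has exactly one maximal end.
\end{mainthm}

\begin{mainthm}\label{thm:C}
Some conjugacy class of $\MCG(\Sigma)$ is somewhere dense if and only if every finite-type subsurface of $\Sigma$ is displaceable and $\Sigma$ has at most two maximal ends.
\end{mainthm}

The proofs in~\cite{HHMRSV} identify the extended mapping class group with the automorphism group of the curve graph, turn that graph into a Fra\"iss\'e limit, and test the criteria of Kechris, Rosendal and Truss~\cite{KR,Truss}. Independently, Lanier and Vlamis~\cite{LV} proved Theorem~\ref{thm:B} and showed that no class is comeager. They avoid Fra\"iss\'e theory, but use the geometry of curve graphs and subsurface projections. Their sequel~\cite{LV2} treats dense classes in open subgroups of finite index. All three papers rely on the theory of self-similar end spaces from~\cite{MR}.

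\medskip
\textbf{Technology}. We use none of this machinery. Our tools are the classification of surfaces, Baire's theorem and textbook facts about intersection numbers. There are two main simplifications.

First, a single criterion, Theorem~\ref{thm:criterion}, replaces the separate arguments for meagerness, for non-displaceable subsurfaces and for a Cantor set of maximal ends. A generic mapping class $f$ has many periodic curves. Under the hypothesis of the criterion, these force all $f$-iterates of a finite curve system to cross certain prescribed curves. If $f$ twists strongly about the latter, the crossing numbers form a convex sequence, and we find a contradiction near its minimum.

Second, one compactness argument, Lemma~\ref{lem:ends}, gives all that we need about the order on ends. Dense and somewhere dense classes are then constructed together, without any analysis of the position of a curve relative to its image.

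Several ideas are borrowed. Perturbing by multitwists far out in the surface is the method of~\cite{HHMRSV}, and a fixed curve is played against a non-displaceable subsurface in~\cite[Theorem~3.1]{LV}. Lemma~\ref{lem:twist} is a variant of the usual estimates for twisting in an annulus~\cite[\S2.4]{MM}. The passage to an open subgroup in Theorem~\ref{thm:A} and the Baire argument in Section~\ref{sec:dense} are as in~\cite{KR}. The plan of that section, to cut down supports and then move them apart, is common to~\cite{HHMRSV} and~\cite{LV}. The trichotomy for maximal ends in Lemma~\ref{lem:ends} comes from~\cite{MR} (see~\cite[Theorem~2.4]{LV}), and the symmetry between two maximal ends from~\cite[Lemma~5.4]{LV}. We prove both below.

\medskip
\textbf{Structure of this article}. Section~\ref{sec:background} fixes notation and proves the lemma on ends. Section~\ref{sec:meager} contains the criterion and Theorem~\ref{thm:A}. Section~\ref{sec:dense} deals with the surfaces that satisfy the condition of Theorem~\ref{thm:C}. Section~\ref{sec:nowhere} deals with all the others and completes the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. We close with a question in Section~\ref{sec:questions}.

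\section{Background}\label{sec:background}

\subsection{Infinite-type surfaces}
Write $E=E(\Sigma)$ for the space of ends, $E_\infty\subset E$ for the set of non-planar ends, and $\hS=\Sigma\cup E$ for the end compactification, which is compact and metrizable. A \emph{puncture} is an isolated planar end. If $X\subset\Sigma$ has compact frontier, then $X^*\subset E$ is its clopen set of ends. Subsurfaces are connected, closed in $\Sigma$, and have compact boundary. We use the classification of surfaces in the following standard form.

\begin{theorem}[Ker\'ekj\'art\'o, Richards; see~\cite{Richards,AV}]\label{thm:class}
Let $X$ and $Y$ be connected oriented surfaces of equal genus with compact, possibly empty, boundary. Given an orientation-preserving homeomorphism $\partial X\to\partial Y$ and a homeomorphism $(E(X),E_\infty(X))\to(E(Y),E_\infty(Y))$, some orientation-preserving homeomorphism $X\to Y$ induces both.
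\end{theorem}

Suppose that $Q\subset E$ is clopen, $g\in G$ and $gQ\cap Q=\emptyset$. The map equal to $g$ on $Q$, to $g^{-1}$ on $gQ$ and to the identity elsewhere is a homeomorphism of $(E,E_\infty)$. We say that it \emph{exchanges} $Q$ and $gQ$.

A \emph{curve} is a simple closed curve that bounds neither a disc nor a once-punctured disc. A \emph{core} is a finite-type subsurface $K$, containing a non-peripheral curve, such that each component of $\Sigma\setminus K$ has infinite type and is bounded by a single curve. These open components are the \emph{cells} of $K$. There is an increasing sequence of cores that eventually contains any given finite-type subsurface. Along it, the diameters of the cells in $\hS$ tend to zero.

Applying Theorem~\ref{thm:class} to a core $K$ and to the closures of its cells gives an orientation-reversing homeomorphism of $\Sigma$ that preserves $K$. So a displaceable core can be displaced by an element of $\Homeo^+(\Sigma)$.

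\subsection{Big mapping class groups}
For a core $K$, let $G_K$ be the group of mapping classes having a representative that is the identity on $K$. These subgroups are open and form a neighbourhood basis of the identity; see~\cite{AV}. The coset $hG_K$ consists of the classes that agree with $h$ on $K$. For $V\le G$ we put $f^V=\{vfv^{-1}:v\in V\}$.

Fix a complete hyperbolic metric on $\Sigma$ obtained by gluing pairs of pants. When we act by mapping classes, we take curves and boundaries of cores to be geodesic. Then $G$ acts on curves, cores and cells, preserving inclusion and disjointness. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. A \emph{multicurve} $B$ is a finite non-empty set of disjoint curves, and $\tau_B$ is the product of the positive Dehn twists about them.

Besides the bigon criterion, we use two facts from~\cite{FM}. By~\cite[Proposition~3.4]{FM}, every curve $\gamma$ satisfies
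\begin{equation}\label{eq:FM}
i(\tau_B^n\gamma,\gamma)=|n|\sum_{\beta\in B}i(\gamma,\beta)^2 .
\end{equation}
Also, if $\psi$ is a pseudo-Anosov map of a finite-type surface and $\gamma,\delta$ are non-peripheral curves in it, then $\psi^n\gamma$ crosses $\delta$ for all large $n$~\cite[Chapter~14]{FM}.

\subsection{Maximal ends}\label{ssec:ends}
In~\cite{MR}, $y\preccurlyeq x$ means that every neighbourhood of $x$ contains a $G$-translate of some neighbourhood of $y$. This says precisely that $x\in\overline{Gy}$. An end $x$ is \emph{maximal} if $x\preccurlyeq z$ implies $z\preccurlyeq x$, that is, if $\overline{Gx}$ is a minimal non-empty closed invariant set. The set $\M$ of maximal ends is $G$-invariant. By compactness and Zorn's lemma, it meets every orbit closure.

Call $X\subset\hS$ \emph{small} if $\Homeo^+(\Sigma)$ can move it into any neighbourhood of any maximal end.

\begin{lemma}\label{lem:ends}
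Suppose that every finite-type subsurface of $\Sigma$ is displaceable.
\begin{enumerate}
\item Every compact subset of $\hS\setminus\M$ is small. In particular, no maximal end is a puncture.
\item If $|\M|\ge3$, then $\M$ is a Cantor set, and every compact subset of $\hS$ that does not contain $\M$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of pairs $(x,y)\in E\times E$ such that, for all neighbourhoods $N$ of $x$ and $N'$ of $y$ in $\hS$, some $g\in\Homeo^+(\Sigma)$ satisfies $g(\hS\setminus N')\subset N$. This set is closed, symmetric (invert $g$) and invariant under $G\times G$.

We check that $P\ne\emptyset$. Exhaust $\Sigma$ by cores $K_j$ and choose $g_j\in\Homeo^+(\Sigma)$ with $g_jK_j\cap K_j=\emptyset$. There are cells $U_j,U_j'$ of $K_j$ with $g_jK_j\subset U_j$ and $K_j\subset g_jU'_j$. The connected set $g_j(\Sigma\setminus U'_j)$ contains $g_jK_j$ and misses $K_j$, so it lies in $U_j$. Along a subsequence, $U_j$ and $U_j'$ shrink to ends $x$ and $y$, and $(x,y)\in P$.

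Since $\overline{Gx}\times\overline{Gy}\subset P$, we may take $x$ and $y$ maximal. A maximal end $z\ne y$ satisfies $z\preccurlyeq x$ by the definition of $P$. Hence $\overline{Gz}=\overline{Gx}$ and $(z,y)\in P$. Together with $(y,x)\in P$, this proves~(1).

If $|\M|\ge3$, the same reasoning applied to some $z\in\M\setminus\{x,y\}$ gives $\overline{Gx}=\overline{Gz}=\overline{Gy}$. So $\M=\overline{Gx}$ is compact and $\M\times\M\subset P$, which is the smallness claim in~(2). In particular, a set of two maximal ends is small, so $\M$ has no isolated point.
\end{proof}

\section{Meager conjugacy classes}\label{sec:meager}

We deduce Theorem~\ref{thm:A} from the following criterion, which is used again in Section~\ref{sec:nowhere}.

\begin{theorem}\label{thm:criterion}
Let $V\le G$ be a subgroup, $h\in G$, and $K$ a core. Suppose that
\begin{equation}\tag{$*$}\label{eq:star}
\text{no cell $U$ of $K$ with $hU\cap U\ne\emptyset$ contains a $V$-translate of $K$.}
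\end{equation}
Then there is no $f\in V$ such that $f^V$ is dense in $hG_K$.
\end{theorem}

\subsection{Useful lemmas}

\begin{lemma}[Closing lemma]\label{lem:closing}
For every $N\geq1$, the elements of $G$ that preserve some multicurve with at least $N$ components form an open dense set.
\end{lemma}

\begin{proof}
Openness is clear. For density, it suffices to find in each coset $hG_K$ an element that preserves a multicurve in $\Sigma\setminus K$. We can then enlarge $K$ to contain this multicurve and repeat.

If $\Sigma$ has infinite genus, call a curve \emph{standard} if it is non-separating. If $\Sigma$ has finite genus and infinitely many punctures, call it standard if it bounds a twice-punctured disc. Otherwise, call every curve standard, and enlarge $K$ so that each cell is a disc minus a Cantor set. In all cases, $G$ preserves the set of standard curves and there is one outside any core. By Theorem~\ref{thm:class}, two standard curves in the same cell of $K$ differ by a mapping class supported in that cell.

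Let $r$ be the number of cells of $K$. Choose a standard curve $\gamma$ such that $\gamma,h\gamma,\dots,h^r\gamma$ all miss $K$. Two of these, $h^j\gamma$ and $h^k\gamma$ with $j<k$, lie in the same cell $U$. Take $k-j$ minimal, so that $h^{j+1}\gamma,\dots,h^k\gamma$ lie in distinct cells. If $\varphi$ is supported in $U$ and sends $h^k\gamma$ to $h^j\gamma$, then $h\varphi\in hG_K$ permutes $h^{j+1}\gamma,\dots,h^k\gamma$ cyclically.
\end{proof}

\begin{lemma}[Twisting lemma]\label{lem:twist}
Let $B$ be a multicurve and $\beta\in B$. Let $\delta_0,\dots,\delta_r$ be curves that cross $\beta$, with $\delta_r=\tau_B^n\delta_0$. Then
\[
|n|\le\sum_{j=1}^r\left(2+\frac{i(\delta_{j-1},\delta_j)}{\max\{i(\delta_{j-1},\beta),\,i(\delta_j,\beta)\}}\right).
\]
\end{lemma}

\begin{proof}
In this proof we choose our own representatives. Take disjoint annuli around the curves of $B$, and let $A=(\R/\Z)\times[0,1]$ be the one around $\beta$. Draw $\delta_0$ in minimal position with $B$ and vertical in the annuli. Draw $\delta_r$ by twisting a parallel copy of $\delta_0$ in the annuli. By~\eqref{eq:FM}, these two curves are in minimal position.

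Add the other curves one at a time, in general position, each meeting those already drawn as few times as possible. All pairs are then in minimal position. Indeed, suppose that the new curve forms a bigon with an old one, and take an innermost such bigon. The old curves form no bigons, so each of their arcs inside it joins its two sides. Pushing the new curve across the bigon therefore removes two intersections, a contradiction.

A \emph{strand} of $\delta_j$ is an arc of $\delta_j\cap A$ that joins the two boundary circles of $A$. There are at least $i(\delta_j,\beta)$ of them. For a strand $u$, let $w(u)$ be the horizontal displacement, from bottom to top, of a lift of $u$ to $\R\times[0,1]$. Comparing one lift of $u$ with all lifts of another strand $v$ shows that
\[
|u\cap v|\ge|w(u)-w(v)|-1 .
\]
In particular, $w$ varies by at most $1$ over the strands of one curve. Choose a strand $u_j$ of each $\delta_j$. Every strand of $\delta_j$ meets $u_{j-1}$ at least $|w(u_j)-w(u_{j-1})|-2$ times, so
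\[
|w(u_j)-w(u_{j-1})|\le 2+i(\delta_{j-1},\delta_j)/i(\delta_j,\beta).
\]
By symmetry, the same holds with denominator $i(\delta_{j-1},\beta)$. Now sum over $j$, using $|w(u_r)-w(u_0)|=|n|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Suppose that $f\in V$ and that $f^V$ is dense in $hG_K$. Note that \eqref{eq:star} does not change if we replace $h$ by another element of $hG_K$.

\smallskip
\underline{Step 1}: \emph{The twisting curves.}
Choose a core $L$ whose interior contains $K\cup hK$. Let $B=\partial L$ and $m=|B|$. Each curve of $B\cup hB$ lies in a cell of $hK$. In each such cell, choose a pseudo-Anosov map of a finite-type subsurface that contains, as non-peripheral curves, all curves of $B\cup hB$ lying in that cell. After composing $h$ on the left with high powers of these maps, which does not change $hG_K$, we have
\begin{equation}\label{eq:cross}
\text{for $\beta,\beta'\in B$, if $h\beta$ and $\beta'$ lie in the same cell of $hK$, then they cross.}
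\end{equation}
Put $h_n=h\tau_B^n\in hG_K$. All powers of $\tau_B$ are supported in one compact set. Hence there is a single core $L'$ that contains $h_n^{-k}L$ for all $n\in\Z$ and $0\le k\le m$.

\smallskip
\underline{Step 2}: \emph{The choice of a conjugate.}
By Lemma~\ref{lem:closing}, some conjugate of $f$, and hence $f$ itself, preserves a multicurve with more components than any multicurve in $L'$. Let $Z$ be such a multicurve for $f$, and choose a core $S\supset K\cup Z$. Let $\A$ consist of $\partial S$ and finitely many curves that fill $S$. Every curve that meets the interior of $S$ crosses a member of $\A$. Let $c$ be an upper bound for the finitely many numbers
\[
i(h\beta,h^{-1}\beta')\quad(\beta,\beta'\in B),\qquad
i(\gamma,f^j\gamma')\quad(\gamma,\gamma'\in\A,\ |j|\le 2m).
\]
Fix $n>2c+10$. By density, there is $v\in V$ with $vfv^{-1}\in h_nG_{L'}$. Replace $f,Z,S,\A$ by $vfv^{-1},vZ,vS,v\A$. The bound $c$ remains valid, $f$ still lies in $V$, and $S$ contains a $V$-translate of $K$. Now $f$ agrees with $h_n$ on $L'$, so
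\begin{equation}\label{eq:agree}
f^{-k}L\subset L'\quad(0\le k\le m),\qquad
f\beta=h\beta,\quad f^{-1}\beta=\tau_B^{-n}h^{-1}\beta\quad(\beta\in B).
\end{equation}

\smallskip
\underline{Step 3}: \emph{There is a sequence $(\beta_k)_{k\in\Z}$ in $B$, periodic with some period $p\le m$, such that each $\beta_k$ crosses $h\beta_{k-1}$ and crosses a member of $f^k\A$.}

Some curve of $Z$ is not contained in $L'$, so it meets a cell $D$ of $L'$. For $0\le k\le m$, the set $f^kD$ misses $L$ by~\eqref{eq:agree}, and thus lies in a cell $C_k$ of $L$. As $Z$ is $f$-invariant, it meets every $C_k$. Put $\beta_k=\partial C_k$. For $k\ge1$, the closures of $fC_{k-1}$ and $C_k$ both contain $f^kD$ and both miss $fK=hK$. So they lie in the same cell of $hK$, and $h\beta_{k-1}$ crosses $\beta_k$ by~\eqref{eq:cross}. Two of the cells $C_0,\dots,C_m$ coincide. Repeat the segment between them periodically, and reindex, to define $C_k$ and $\beta_k$ for all $k\in\Z$.

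The core $f^kS$ contains $Z$, so it meets $C_k$. If $\beta_k$ missed its interior, then $f^kS$ would lie in $\overline{C_k}$, and hence in a cell $U$ of $K$. This cell would contain a $V$-translate of $K$, and $Z=fZ$ would lie in $U\cap fU=U\cap hU$. That contradicts~\eqref{eq:star}. So $\beta_k$ crosses a member of $f^k\A$.

\smallskip
\underline{Step 4}: \emph{Convexity.}
Choose $\gamma_k\in f^k\A$ so that $a_k=i(\gamma_k,\beta_k)$ is as large as possible. By Step~3, each $a_k$ is a positive integer. By maximality,
\[
i(f\beta_{k-1},\gamma_k)\le a_{k-1},\qquad i(\gamma_k,f^{-1}\beta_{k+1})\le a_{k+1}.
\]
Let $k\equiv l\pmod p$ with $|k-l|\le2m$. By Step~3 and~\eqref{eq:agree}, the five curves
\[
h^{-1}\beta_{l+1},\qquad h\beta_{k-1}=f\beta_{k-1},\qquad \gamma_k,\qquad \gamma_l,\qquad f^{-1}\beta_{l+1}
\]
cross $\beta_k=\beta_l$, and the last is the image of the first under $\tau_B^{-n}$. Lemma~\ref{lem:twist} gives $n\le 8+c+a_{k-1}/a_k+c+a_{l+1}/a_l$, whence
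\begin{equation}\label{eq:convex}
\frac{a_{k-1}}{a_k}+\frac{a_{l+1}}{a_l}>2 .
\end{equation}
The case $k=l$ shows that $(a_k)$ is convex. Being a sequence of positive integers, it attains its minimum at some index $t$. It is therefore non-increasing up to $t$ and non-decreasing from $t$ on. For $k=t+1$ and $l=t+1-2p<t$, both fractions in~\eqref{eq:convex} are then at most $1$. This is a contradiction. \qed

\begin{remark}
The adjustment~\eqref{eq:cross} matters, because twisting alone need not change a conjugacy class. Suppose that the curves $h^k\beta$, $k\ge1$, are disjoint and leave every compact set, as can happen for a handle shift. Then $\prod_{k\ge1}\tau_{h^k\beta}^n$ conjugates $h$ to $h\tau_\beta^n$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $f\in G$. If $f$ preserves no multicurve, then neither does any conjugate, and $f^G$ is nowhere dense by Lemma~\ref{lem:closing}. Otherwise, let $V$ be the stabilizer of a multicurve $Z$ preserved by $f$. It is an open subgroup containing $f$. If a core $K$ contains $Z$, then so do all its $V$-translates, and \eqref{eq:star} holds for every $h$. The corresponding cosets $hG_K$ form a basis of $G$, so $f^V$ is nowhere dense by Theorem~\ref{thm:criterion}. As $V$ has countable index, $f^G$ is a countable union of conjugates of $f^V$. \qed

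\section{Dense conjugacy classes}\label{sec:dense}

\begin{theorem}\label{thm:positive}
Suppose that every finite-type subsurface of $\Sigma$ is displaceable. If $|\M|=1$, then $G$ has a dense conjugacy class. If $|\M|=2$, then $G$ has a somewhere dense conjugacy class but no dense one.
\end{theorem}

Throughout this section we assume displaceability and $|\M|\le2$, and we work with homeomorphisms. Fix a circle $\alpha\subset\Sigma$ that bounds a disc if $|\M|=1$ and separates the two maximal ends if $|\M|=2$. Let $H$ be the group of classes having a representative that is the identity near $\alpha$. It contains $G_K$ for all large $K$, so it is open. If $|\M|=1$, then $H=G$.

\subsection{Cutting down supports}

\begin{lemma}\label{lem:support}
Let $h\in\Homeo^+(\Sigma)$ be the identity near $\alpha$, and let $K$ be a core with $\alpha$ in its interior. Then some element of $\Homeo^+(\Sigma)$ agrees with $h$ on $K$ and is the identity near~$\M$.
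\end{lemma}

\begin{proof}
Let $x\in\M$, and let $A$ be the closed side of $\alpha$ with $x\in A^*$. Then $h$ preserves $A$ and fixes $x$. It suffices to modify $h$ on $A$, for each $x$ in turn.

Let $U$ be the cell of $K$ with $x\in U^*$, and put $R=A\setminus U$. No translate of $R$ has an end in $\M$. By Lemma~\ref{lem:ends}(1), some translate $gR$ lies in $A\setminus(R\cup hR)$. Let $W\subset A$ be a cell of a larger core, with $x\in W^*$, whose closure misses $R\cup hR\cup gR$. The subsurfaces $X=\overline U\setminus W$ and $Y=h\overline U\setminus W$ have two boundary curves each, and
\[
T:=A\setminus W=R\cup X=hR\cup Y .
\]
If $R$ has finite genus, then $X$ and $Y$ have equal genus by additivity. If not, both have infinite genus, since they contain $gR$. Exchanging $R^*$ with $gR^*$, and then $gR^*$ with $hR^*$, gives homeomorphisms
\[
X^*=T^*\setminus R^*\;\cong\;T^*\setminus gR^*\;\cong\;T^*\setminus hR^*=Y^*
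\]
that respect $E_\infty$. By Theorem~\ref{thm:class}, there is a homeomorphism $X\to Y$ equal to $h$ on $\partial U$ and to the identity on $\partial W$. Extend it by $h$ on $R$ and by the identity on $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}
\underline{Step 1}: \emph{Some conjugacy class of $G$ is dense in $H$.}
Let $h_1,h_2\in H$, and let $K$ be a core with $\alpha$ in its interior. By Lemma~\ref{lem:support}, we may assume, without changing the cosets $h_1G_K$ and $h_2G_K$, that $h_1$ and $h_2$ are supported in a compact set $X\subset\hS\setminus\M$ containing $K$. By Lemma~\ref{lem:ends}(1), there is $g\in\Homeo^+(\Sigma)$ with $gX\cap X=\emptyset$. Then $f=h_1\,gh_2g^{-1}$ agrees with $h_1$ on $X$, and $g^{-1}fg$ agrees with $h_2$ on $X$.

Consequently, for each non-empty open set $O\subset H$, the elements of $H$ that have a $G$-conjugate in $O$ form an open dense subset of $H$. Let $O$ run through a countable basis of $H$. By Baire's theorem, some element lies in all these subsets, and its class is dense in $H$.

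\smallskip
\underline{Step 2}: \emph{If $\M=\{x,y\}$ with $x\neq y$, then no class is dense.}
It suffices to find an element of $G$ that swaps $x$ and $y$. The stabilizer of $x$ is then an open subgroup of index two, and no conjugacy class meets both of its cosets.

The circle $\alpha$ splits $E$ into clopen sets $E_x\ni x$ and $E_y\ni y$. Write each of $E_x\setminus\{x\}$ and $E_y\setminus\{y\}$ as a countable union of compact open sets. We construct a homeomorphism between them by going back and forth. Suppose that it has been defined between two compact open subsets. Let $Q$ be the part of the next set in $E_x\setminus\{x\}$ that is not yet in the domain. By Lemma~\ref{lem:ends}(1), some $g\in G$ moves $Q$ into $E_y$ and off the present range, and $y\notin gQ$ because $\M$ is invariant. Extend the map by $g|_Q$. Then do the same from the other side, and continue.

The resulting homeomorphism respects $E_\infty$. It extends by $x\mapsto y$ to the one-point compactifications $E_x$ and $E_y$. The extension still respects $E_\infty$: if $\Sigma$ contains a handle, then Lemma~\ref{lem:ends}(1) makes both $x$ and $y$ non-planar. Together with its inverse, it gives an involution of $(E,E_\infty)$ that swaps $x$ and $y$. By Theorem~\ref{thm:class}, this involution is induced by an element of $G$. \qed

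\section{Nowhere dense and somewhere dense conjugacy classes}\label{sec:nowhere}

\subsection{Nowhere dense conjugacy classes}

\begin{theorem}\label{thm:negative}
If $\Sigma$ has a non-displaceable finite-type subsurface, or if $|\M|\ge3$, then every conjugacy class of $G$ is nowhere dense.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion}, it is enough to show that each coset $hG_K$ contains one that satisfies \eqref{eq:star} with $V=G$. If there is a non-displaceable finite-type subsurface, we simply enlarge $K$ to contain it. Otherwise Lemma~\ref{lem:ends}(2) applies, and $\M$ is a Cantor set.

We first change $h$ within $hG_K$ so that it fixes no maximal end. Partition $\M$ into finitely many clopen pieces, each of which is a proper subset of $\M\cap U^*$ for some cell $U$ of $K$. Consider one piece and its cell $U$. Let $F$ be the closed set of fixed points of $h$ in the piece, and choose $z\in\M\cap U^*$ outside the piece. None of $z$, $hz$, $h^{-1}z$ lies in $F$, so some clopen set $Q$ with $F\subset Q\subset U^*$ omits all three. As $Q$ is small, there is $g\in G$ with
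\[
gQ\subset U^*\setminus(Q\cup hQ\cup h^{-1}Q),
\]
the right-hand side being a neighbourhood of $z$ in $E$. By Theorem~\ref{thm:class}, the exchange of $Q$ and $gQ$ is induced by a mapping class $\sigma$ supported in $\overline U$. Then $h\sigma\in hG_K$ fixes no point of $Q\cup gQ$ and agrees with $h$ on the rest of $E$. We have removed the fixed points in one piece and created no new ones. Treat each piece in turn.

Now $h$ has no fixed point in the compact set $\M$. We can therefore enlarge $K$ so that $hU\cap U=\emptyset$ for every cell $U$ with $U^*\cap\M\ne\emptyset$, and so that there are at least two such cells. If a cell $U$ contains a translate $gK$, then it contains all but one of the cells of $gK$. Hence $U^*$ meets $\M$, and $hU\cap U=\emptyset$. This is~\eqref{eq:star}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}
Recall that $\M\neq\emptyset$. By Theorem~\ref{thm:negative}, a somewhere dense class can exist only if every finite-type subsurface is displaceable and $|\M|\le2$. In that case Theorem~\ref{thm:positive} provides one, and shows that there is a dense class exactly when $|\M|=1$. \qed

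\section{An open question}\label{sec:questions}

The paper~\cite{HHMRSV} also states versions of its meagerness and nowhere density results for closed subgroups of $G$ that contain a non-trivial power of every Dehn twist. We have not treated these extensions. Our proof of Lemma~\ref{lem:closing} uses changes of coordinates that such a subgroup need not contain.

\begin{question}
For which of these subgroups does the analogue of Lemma~\ref{lem:closing} hold?
\end{question}

\end{document}
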